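\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\bd}{\partial_{\infty}\Gamma}
\newcommand{\im}{\operatorname{im}}

\title[The Cartan property and logarithmic gaps]{Anosov representations, the Cartan property and logarithmic singular value gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
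We sharpen in two directions Tsouvalas's characterization of Anosov representations by limit maps and the Cartan property. For a divergent representation of a non-elementary hyperbolic group with transverse limit maps, the Cartan property is needed at one point only. If instead it holds with speed $o(1/n)$ along geodesic rays, then transversality, the second limit map and the hyperbolicity of the group are all superfluous. It follows that a representation of a finitely generated group is Anosov if and only if its root gaps exceed $2\log|\gamma|$ by an amount tending to infinity. It also follows that a Zariski dense representation of a non-elementary hyperbolic group is Anosov if and only if it has an equivariant boundary map with modulus of continuity $o(1/|\log t|)$. These three rates are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Anosov representations, defined by Labourie \cite{Lab} and in general by Guichard--Wienhard \cite{GW}, play in higher rank the role of convex cocompact representations in rank one. There are two main ways to recognize them. One asks for a pair of transverse limit maps, together with a condition tying these maps to the dynamics \cite{GW,GGKW,KLP1,Ts1}. The other asks for linear growth of the gaps in the Cartan or Lyapunov projection \cite{KLP2,BPS,KP1}. In this paper we weaken the hypotheses in both kinds of characterization, and we find the exact rate at which transversality becomes automatic.

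\subsection{Limit maps and the Cartan property}
Let $\Gamma$ be an infinite finitely generated group with word length $|\cdot|$. Let $G$ be a linear semisimple Lie group of non-compact type, with Cartan projection $\mu$, and let $\theta\subset\Delta$ be a non-empty set of simple restricted roots, defining opposite parabolic subgroups $P_\theta^{\pm}$. If $g=k\exp(\mu(g))k'$ is a Cartan decomposition and $\alpha(\mu(g))>0$ for all $\alpha\in\theta$, put $\Xi_\theta(g)=kP_\theta^+$. We fix a Riemannian distance $d$ on $G/P_\theta^+$.

A representation $\rho:\Gamma\to G$ is \emph{$P_\theta$-divergent} if $\alpha(\mu(\rho(\gamma)))\to\infty$ as $|\gamma|\to\infty$, for all $\alpha\in\theta$. Its \emph{limit set} $\Lambda_\theta(\rho)$ then consists of the limits of $\Xi_\theta(\rho(\gamma_n))$ with $|\gamma_n|\to\infty$. When $\Gamma$ is word hyperbolic, a map $\xi^+:\bd\to G/P_\theta^+$ has the \emph{Cartan property} if $\Xi_\theta(\rho(\gamma_n))\to\xi^+(x)$ whenever $\gamma_n\to x\in\bd$. Maps $\xi^\pm:\bd\to G/P_\theta^\pm$ are \emph{transverse} if $\xi^+(x)$ is transverse to $\xi^-(y)$ for all $x\neq y$.

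Tsouvalas \cite[Thm.~1.1]{Ts1} proved that $\rho$ is $P_\theta$-Anosov if and only if it is $P_\theta$-divergent and admits continuous, equivariant, transverse maps $\xi^\pm$ such that $\xi^+$ has the Cartan property. Our main theorem shows that much less is needed.

\begin{theorem}\label{main}
Let $\Gamma$ be a non-elementary word hyperbolic group and $\rho:\Gamma\to G$ a $P_\theta$-divergent representation. The following are equivalent.
\begin{enumerate}
\item $\rho$ is $P_\theta$-Anosov.
\item There are continuous, $\rho$-equivariant, transverse maps $\xi^\pm:\bd\to G/P_\theta^\pm$ such that $\xi^+(x)\in\Lambda_\theta(\rho)$ for at least one $x\in\bd$.
\item There is a map $\xi^+:\bd\to G/P_\theta^+$ such that
$$d\big(\Xi_\theta(\rho(\gamma_n)),\xi^+(x)\big)=o(1/n),$$
uniformly over all $x\in\bd$ and all geodesic rays $(\gamma_n)_{n\geq0}$ from $e$ to $x$.
\end{enumerate}
The maps in \textup{(ii)} and \textup{(iii)} are necessarily the Anosov limit maps of $\rho$.
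\end{theorem}

The requirement $\xi^+(x)\in\Lambda_\theta(\rho)$ in (ii) is met if the Cartan property holds along a single sequence. It is also met if $\xi^+(\gamma^+)$ is the attracting fixed point of a $P_\theta$-proximal element $\rho(\gamma)$ for a single $\gamma$. It cannot be omitted, by \cite[Ex.~10.2]{Ts1}. Condition (iii) involves no map $\xi^-$ and no transversality, and $\xi^+$ is not assumed to be injective, continuous or equivariant. In fact the boundary can be dispensed with.

\begin{definition}\label{fast}
A $P_\theta$-divergent representation $\rho$ of a finitely generated group has the \emph{fast Cartan property} if there are $n_0$ and a sequence $\varepsilon_n=o(1/n)$ such that, for every geodesic ray $(\gamma_n)_{n\geq0}$ issuing from $e$, some $z\in G/P_\theta^+$ satisfies $d(\Xi_\theta(\rho(\gamma_n)),z)\leq\varepsilon_n$ for all $n\geq n_0$.
\end{definition}

\subsection{Logarithmic gaps}
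The next theorem replaces the linear gap in the characterization of Kapovich--Leeb--Porti \cite{KLP2} and Bochi--Potrie--Sambarino \cite{BPS} by a logarithmic one, with the best constant.

\begin{theorem}\label{gap}
Let $\Gamma$ be an infinite finitely generated group and $\rho:\Gamma\to G$ a representation. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is word hyperbolic and $\rho$ is $P_\theta$-Anosov.
\item $\rho$ is $P_\theta$-divergent and has the fast Cartan property.
\item For every $\alpha\in\theta$,
$$\lim_{|\gamma|\to\infty}\Big(\alpha\big(\mu(\rho(\gamma))\big)-2\log|\gamma|\Big)=+\infty .$$
\end{enumerate}
\end{theorem}

According to \cite[Cor.~1.2]{Ts1}, a representation of a hyperbolic group is $P_\theta$-Anosov if and only if two conditions hold. The first is a bound $\alpha(\mu(\rho(\gamma)))\geq c\log|\gamma|-C$ with $c>1$. The second is an affine upper bound for $\omega_\alpha(2\mu(\rho(\gamma))-\mu(\rho(\gamma^2)))$ in terms of $2|\gamma|-|\gamma^2|$, where $\omega_\alpha$ is the fundamental weight of $\alpha\in\theta$. By Theorem \ref{gap}, the second condition is redundant when $c>2$. If it is kept, then no rate at all is needed in the first.

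\begin{theorem}\label{squares}
Let $\Gamma$ be a non-elementary word hyperbolic group. A representation $\rho:\Gamma\to G$ is $P_\theta$-Anosov if and only if it is $P_\theta$-divergent and, for all $\alpha\in\theta$ and $R>0$,
$$\sup\Big\{\omega_\alpha\big(2\mu(\rho(\gamma))-\mu(\rho(\gamma^2))\big)\ :\ 2|\gamma|-|\gamma^2|\leq R\Big\}<\infty .$$
\end{theorem}

We also weaken the linear eigenvalue gap in the criterion of Kassel--Potrie \cite[Prop.~1.2]{KP1}. Write $\lambda(g)=\lim_n\frac1n\mu(g^n)$ and $|\gamma|_\infty=\lim_n\frac1n|\gamma^n|$.

\begin{corollary}\label{eigen}
Let $\Gamma$ be a non-elementary word hyperbolic group. A representation $\rho:\Gamma\to G$ is $P_\theta$-Anosov if and only if $\alpha(\lambda(\rho(\gamma)))-2\log|\gamma|_\infty\to+\infty$ as $|\gamma|_\infty\to\infty$, for every $\alpha\in\theta$.
\end{corollary}

\subsection{Zariski dense representations}
For a map $\xi:\bd\to G/P_\theta^+$, set
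$$\varpi_\xi(n)=\sup\big\{d(\xi(x),\xi(y)):(x\cdot y)_e\geq n\big\},$$
where $(x\cdot y)_e$ is the Gromov product. The condition $\varpi_\xi(n)=o(1/n)$ says that $\xi$ has modulus of continuity $o(1/|\log t|)$ for a visual metric. Every Dini continuous map satisfies it. In the Zariski dense case, it can take the place of the transversality assumed in \cite{GW} and \cite[Thm.~1.3]{Ts1}.

\begin{theorem}\label{modulus}
Let $\Gamma$ be a non-elementary word hyperbolic group and $\rho:\Gamma\to G$ a representation.
\begin{enumerate}
\item Every $\rho$-equivariant map $\xi:\bd\to G/P_\theta^+$ with $\varpi_\xi(n)=o(1/n)$ is H\"older continuous.
\item If $\rho$ is Zariski dense, then it is $P_\theta$-Anosov if and only if such a map exists.
\end{enumerate}
\end{theorem}

The rates in Theorems \ref{main}, \ref{gap} and \ref{modulus} are optimal for every connected $G$ without compact factors and every $\theta$. Indeed, Example \ref{sharp} gives a Zariski dense, non-Anosov representation of a free group for which the gaps are at least $2\log|\gamma|$, while the speed in the Cartan property and $\varpi_\xi(n)$ are both $O(1/n)$. We do not know whether the constant $2$ is optimal in Corollary \ref{eigen}.

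\subsection*{Comparison to earlier work}
For non-elementary groups, the implication (ii)$\Rightarrow$(i) of Theorem \ref{main} contains \cite[Thm.~1.1]{Ts1}. It also contains the criterion in \cite[Thm.~1.3]{GGKW} which asks that the limit maps preserve the dynamics of every element. Our proof does not use either result.

Gu\'eritaud--Guichard--Kassel--Wienhard \cite[Thm.~5.3]{GGKW} construct limit maps by summing gaps along rays, and they obtain transversality from a linear growth condition. They also observe in \cite[\S5]{GGKW} that a Fuchsian group with a cusp has gaps at least $2\log|\gamma|-C$. Example \ref{sharp} is a higher rank version of this observation. In rank one, exponential divergence of geodesics is known to turn superlogarithmic growth into linear growth; compare I.~Kapovich's theorem that subexponentially distorted subgroups of hyperbolic groups are quasiconvex \cite{Ka}. We are not aware of an earlier higher rank criterion which assumes only a sublinear gap.

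The relation between H\"older exponents of spanning limit maps and singular value ratios is studied in \cite{Ts2}, and we claim no novelty for the H\"older case of Theorem \ref{modulus}(ii). For moduli of continuity of Cannon--Thurston maps, see \cite{Mi}. Lemma \ref{avalanche} is a weak form of the avalanche principle of Goldstein--Schlag \cite{GS}, see also \cite{DK}. The estimate for slow subspaces in \S\ref{contraction} is the usual one from proofs of Oseledets' theorem, as in \cite{BG}.

\subsection*{Organization of the paper}
After the background in \S\ref{background}, we prove in \S\ref{contraction} the main estimate, which concerns products of matrices. In \S\ref{speed} we deduce Theorems \ref{gap} and \ref{modulus} and Corollary \ref{eigen}. In \S\ref{transverse} we prove Theorems \ref{main} and \ref{squares}. Optimality is shown in \S\ref{examples}.

\section{Background}\label{background}

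\subsection{Groups}
We fix a finite symmetric generating set $S$ of $\Gamma$. A finite or bi-infinite word in $S$ is \emph{geodesic} if each subword with $n$ letters represents an element of length $n$.

Suppose that $\Gamma$ is word hyperbolic; see \cite{BH} for the following facts. There is $\delta\geq0$ such that, for $x,y,z\in\Gamma\cup\bd$ and $\gamma\in\Gamma$,
\begin{equation}\label{gromov}
(x\cdot y)_e\geq\min\{(x\cdot z)_e,(z\cdot y)_e\}-\delta,\qquad (\gamma z\cdot\gamma)_e+(z\cdot\gamma^{-1})_e\geq|\gamma|-\delta,
\end{equation}
and such that $(\gamma\cdot x)_e\geq|\gamma|-\delta$ when $\gamma$ lies on a geodesic ray from $e$ to $x$. If $\gamma_n\to a\in\bd$ and $\gamma_n^{-1}\to b\in\bd$, then $\gamma_n$ converges to the constant $a$ locally uniformly on $(\Gamma\cup\bd)\smallsetminus\{b\}$. If $\Gamma$ is non-elementary, then $\bd$ is perfect and every orbit in it is dense.

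\subsection{Singular values}
For $g\in\GL_d(\R)$, $d\geq2$, with singular values $\|g\|=\sigma_1(g)\geq\dots\geq\sigma_d(g)$, put
$$r(g)=\frac{\sigma_2(g)}{\sigma_1(g)}=\frac{\|\wedge^2g\|}{\|g\|^2},\qquad \kappa(g)=\|g\|\,\|g^{-1}\| .$$
There are unit vectors $u,v$ and a matrix $E$ with
\begin{equation}\label{svd}
g=\|g\|\,(uv^t+E),\qquad \|E\|=r(g),\qquad Ev=0,\qquad E^tu=0 .
\end{equation}
If $r(g)<1$, the line $\Xi(g)=[u]$ is well defined. We write $d_\PP$ for the sine of the angle between two lines, and $\pi_L$ for the orthogonal projection onto the orthogonal complement of a line $L$. The following estimates are standard; compare \cite[App.~A]{BPS}.

\begin{lemma}\label{linear}
Let $g,h\in\GL_d(\R)$ and $L\in\PP(\R^d)$.
\begin{enumerate}
\item We have $r(g)\leq\|\pi_Lg\|/\|g\|$. If $r(g)<1$, then
$$d_\PP(\Xi(g),L)\leq\frac{\|\pi_Lg\|}{\|g\|}\leq d_\PP(\Xi(g),L)+r(g).$$
\item Both $r(gh)$ and $r(hg)$ are at most $\kappa(h)r(g)$. If $\kappa(h)r(g)<1$, then $d_\PP(\Xi(gh),\Xi(g))$ and $d_\PP(\Xi(hg),h\Xi(g))$ are also at most $\kappa(h)r(g)$.
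\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $g-\pi_Lg$ has rank one, so $\sigma_2(g)\leq\|\pi_Lg\|$. The rest of (i) follows from \eqref{svd}, since $\|\pi_Lu\|=d_\PP([u],L)$. By \eqref{svd}, both $\|\pi_{[u]}gh\|$ and $\|\pi_{[hu]}hg\|$ are at most $\sigma_2(g)\|h\|$. Both $\|gh\|$ and $\|hg\|$ are at least $\|g\|/\|h^{-1}\|$. So (ii) follows from (i).
\end{proof}

\subsection{Anosov representations}
The reader may take the first assertion below as the definition of a $P_1$-Anosov representation.

\begin{theorem}[\cite{KLP2,BPS}]\label{KLP}
Let $\rho:\Gamma\to\GL_d(\R)$ be a representation. Then $\Gamma$ is word hyperbolic and $\rho$ is $P_1$-Anosov if and only if there are $C,c>0$ with $r(\rho(\gamma))\leq Ce^{-c|\gamma|}$ for all $\gamma\in\Gamma$.
\end{theorem}

In this case the Anosov limit maps $\xi^+:\bd\to\PP(\R^d)$ and $\xi^-:\bd\to\mathsf{Gr}_{d-1}(\R^d)$ are continuous, equivariant and transverse. The map $\xi^+$ has the Cartan property \cite[Thms.~1.3 and 5.3]{GGKW} and is H\"older continuous, see \cite[Thm.~1.2]{Ts2}.

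Our standing assumptions on $G$ are those of \cite[\S2]{GGKW}.

\begin{proposition}[{\cite[Prop.~4.3]{GW}, \cite[\S3]{GGKW}}]\label{tau}
There are an irreducible representation $\tau:G\to\GL_d(\R)$, with highest weight $\chi=\sum_{\alpha\in\theta}n_\alpha\omega_\alpha$, $n_\alpha>0$, and smooth $\tau$-equivariant embeddings $\iota^+:G/P_\theta^+\to\PP(\R^d)$ and $\iota^-:G/P_\theta^-\to\mathsf{Gr}_{d-1}(\R^d)$, with the following properties.
\begin{enumerate}
\item For $g\in G$ we have $\log\|\tau(g)\|=\chi(\mu(g))$ and $-\log r(\tau(g))=\min_{\alpha\in\theta}\alpha(\mu(g))$. If this minimum is positive, then $\iota^+(\Xi_\theta(g))=\Xi(\tau(g))$.
\item A pair $(z,z')$ is transverse if and only if $\iota^+(z)\not\subset\iota^-(z')$.
\item A representation $\rho$ is $P_\theta$-Anosov if and only if $\tau\circ\rho$ is $P_1$-Anosov. The limit maps of $\tau\circ\rho$ are then the compositions of those of $\rho$ with $\iota^\pm$.
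\end{enumerate}
\end{proposition}

As $\iota^+$ is bi-Lipschitz onto its image, our results reduce to the corresponding statements for $P_1$ and $\GL_d(\R)$. We work in that setting in \S\S\ref{contraction}--\ref{transverse}.

\section{Contraction without transversality}\label{contraction}

For a sequence $(g_k)_{k\in\mathbb Z}$ of matrices and $i\leq j$, write $g_{i,j}=g_{i+1}\cdots g_j$, with $g_{i,i}=I$.

\begin{proposition}\label{key}
Let $\kappa\geq1$, $r_n\to0$ and $\varepsilon_n=o(1/n)$. Let $\mathcal S$ be a family of sequences $(g_k)_{k\in\mathbb Z}$ in $\GL_d(\R)$ with $\kappa(g_k)\leq\kappa$. Suppose that there is $n_0$ such that every sequence in $\mathcal S$ admits lines $(L_i)_{i\in\mathbb Z}$ with
$$r(g_{i,j})\leq r_{j-i}<1,\qquad d_\PP(\Xi(g_{i,j}),L_i)\leq\varepsilon_{j-i}\qquad(j-i\geq n_0).$$
Then there are $\beta,c,C>0$ such that, for all sequences in $\mathcal S$ and all $i\leq j\leq k$,
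$$\|g_{i,k}\|\geq\beta\,\|g_{i,j}\|\,\|g_{j,k}\|,\qquad r(g_{i,j})\leq Ce^{-c(j-i)} .$$
\end{proposition}

\begin{proof}
The letter $C$ denotes constants that do not depend on the sequence or on the indices. We enlarge $n_0$ so that $\varepsilon_m+r_m\leq\frac12$ and $4\kappa^2\varepsilon_m\leq1$ for $m\geq n_0$.

Apply Lemma \ref{linear}(ii) to $g_{i-1,j}=g_ig_{i,j}$ and let $j\to\infty$. This gives $g_iL_i=L_{i-1}$. Choose $O_i\in\mathsf O(d)$ with $O_ie_1\in L_i$. Then $O_{i-1}^{-1}g_iO_i$ is a scalar multiple of a matrix
$$A_i=\begin{pmatrix}1&b_i\\0&B_i\end{pmatrix},\qquad\text{and we write}\qquad A_{i,j}=\begin{pmatrix}1&X_{i,j}\\0&B_{i,j}\end{pmatrix}.$$
Since $1$ is an eigenvalue of $A_i$ and $\kappa(A_i)\leq\kappa$, we have $\|A_i^{\pm1}\|\leq\kappa$. Hence $\|b_i\|\leq\kappa$ and $\|B_i^{\pm1}\|\leq\kappa$. The hypotheses hold for $(A_k)$ with all lines equal to $[e_1]$, and it suffices to prove the conclusions for $(A_k)$.

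Once a sequence and an index $j$ are fixed, we abbreviate
$$X_m=X_{j-m,j},\qquad D_m=B_{j-m,j},\qquad N_m=1+\|X_m\|^2 .$$
Thus $X_0=0$, $D_0=I$, and
\begin{equation}\label{rec}
X_{m+1}=X_m+b_{j-m}D_m,\qquad D_{m+1}=B_{j-m}D_m .
\end{equation}
Let $m\geq n_0$ and $A=A_{j-m,j}$. Lemma \ref{linear}(i) gives $\|D_m\|\leq(\varepsilon_m+r_m)\|A\|$. Since $\|A\|^2\leq N_m+\|D_m\|^2$, we get $\|A\|^2\leq2N_m$, and so
\begin{equation}\label{small}
\|D_m\|^2\leq2(\varepsilon_m+r_m)^2N_m .
\end{equation}
The symmetric matrix $AA^t-\|A\|^2I$ vanishes on $\Xi(A)$ and has norm at most $\|A\|^2$. It therefore sends $e_1$ to a vector of norm at most $\varepsilon_m\|A\|^2$. The last $d-1$ coordinates of this vector form $D_mX_m^t$, so
\begin{equation}\label{orth}
\|D_mX_m^t\|\leq2\varepsilon_mN_m .
\end{equation}

\smallskip
\noindent\emph{Step 1: slow growth.} By \eqref{rec} and \eqref{orth}, for $m\geq n_0$,
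\begin{align*}
N_{m+1}-N_m&=b_{j-m}D_m(X_{m+1}+X_m)^t\\
&=b_{j-m}B_{j-m}^{-1}D_{m+1}X_{m+1}^t+b_{j-m}D_mX_m^t
\leq2\kappa^2(\varepsilon_{m+1}N_{m+1}+\varepsilon_mN_m).
\end{align*}
Hence $N_{m+1}\leq N_m\exp\big(4\kappa^2(\varepsilon_m+\varepsilon_{m+1})\big)$. Now $N_{n_0}\leq\kappa^{2n_0}$ and $\sum_{l\leq m}\varepsilon_l=o(\log m)$. Together with \eqref{small}, this yields
\begin{equation}\label{slow}
N_m\leq Cm^{2/d},\qquad\|D_m\|\leq Cm^{1/d}\qquad(m\geq1).
\end{equation}

\smallskip
\noindent\emph{Step 2: the matrices $B_{i,j}$ decay exponentially.} Call $p\in\{1,\dots,d\}$ \emph{contracting} if there are $C,c>0$ with $\|\wedge^pB_{i,j}\|\leq Ce^{-c(j-i)}$ for all sequences and all $i\leq j$. The index $d$ is contracting, because the $B_i$ have size $d-1$. We show that $1$ is contracting by descending induction. Assume, for a contradiction, that $p+1$ is contracting with rate $c$ and that $p\geq1$ is not contracting.

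For every $M\geq n_0$ there are a sequence and an index $j$ such that
\begin{equation}\label{bad}
\|\wedge^pD_m\|\geq\tfrac12\qquad(1\leq m\leq M).
\end{equation}
Indeed, suppose that this fails for some $M$. Starting from the right, we can then cut any product $\wedge^pB_{i,j}$ into factors of length at most $M$ and norm less than $\frac12$, and one remaining factor of length less than $M$. This would make $p$ contracting.

Fix such a sequence and index. The constants below do not depend on $M$. With the convention $\sigma_d(D_m)=0$, \eqref{slow} and \eqref{bad} give, for $1\leq m\leq M$,
\begin{equation}\label{split}
\sigma_p(D_m)\geq C^{-1}m^{-(p-1)/d},\qquad\sigma_{p+1}(D_m)\leq2\|\wedge^{p+1}D_m\|\leq Ce^{-cm}.
\end{equation}
Choose a singular value decomposition of $D_m$. Let $Q_m$ be the orthogonal projection onto the span of the right singular vectors of index greater than $p$. Then $\|D_mQ_m\|=\sigma_{p+1}(D_m)$ and
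\begin{equation}\label{lower}
\|D_mv\|\geq\sigma_p(D_m)\,\|(I-Q_m)v\|\qquad(v\in\R^{d-1}).
\end{equation}
If $m,m'\in\{1,\dots,M\}$ differ by one, then \eqref{rec} and \eqref{lower} give
$$\|(I-Q_m)Q_{m'}\|\leq\frac{\|D_mQ_{m'}\|}{\sigma_p(D_m)}\leq\kappa\,\frac{\sigma_{p+1}(D_{m'})}{\sigma_p(D_m)}\leq Ce^{-cm/2}.$$
Since $Q_m-Q_{m'}=Q_m(I-Q_{m'})-(I-Q_m)Q_{m'}$ and the projections are symmetric, we get $\|Q_m-Q_{m+1}\|\leq Ce^{-cm/2}$. Summing gives $\|Q_m-Q_M\|\leq Ce^{-cm/2}$, and therefore
$$\|D_mQ_M\|\leq\sigma_{p+1}(D_m)+\|D_m\|\,\|Q_m-Q_M\|\leq Ce^{-cm/3}.$$
As $X_M=\sum_{m=0}^{M-1}b_{j-m}D_m$, it follows that $\|X_MQ_M\|\leq C$. For the other component of $X_M$, we use \eqref{lower}, \eqref{orth}, \eqref{slow} and \eqref{split}:
$$\|(I-Q_M)X_M^t\|\leq\frac{\|D_MX_M^t\|}{\sigma_p(D_M)}\leq C\varepsilon_MM^{(p+1)/d}\leq C\varepsilon_MM\leq C .$$
Thus $N_M\leq C$, and \eqref{small} gives $\|D_M\|\leq C(\varepsilon_M+r_M)$. For large $M$ this contradicts \eqref{bad}.

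\smallskip
\noindent\emph{Step 3: conclusion.} By Step 2 and \eqref{rec}, the vectors $X_{i,j}$ are uniformly bounded. So $1\leq\|A_{i,j}\|\leq C_0$ for some constant $C_0$, and the first inequality holds with $\beta=C_0^{-2}$. The second holds because $r(A_{i,j})\leq\|B_{i,j}\|$ by Lemma \ref{linear}(i).
\end{proof}

In an arbitrary group, geodesic segments need not extend to bi-infinite geodesics. The next lemma takes care of this.

\begin{lemma}\label{avalanche}
Let $0<\beta\leq1$. Suppose that $g_1,\dots,g_m\in\GL_d(\R)$ satisfy $r(g_i)\leq\beta^2/100$ for all $i$, and $\|g_{i-1}g_i\|\geq\beta\|g_{i-1}\|\|g_i\|$ for $i\geq2$. Then
$$r(g_1\cdots g_m)\leq\prod_{i=1}^m\frac{4r(g_i)}{\beta^2}.$$
\end{lemma}

\begin{proof}
Normalize so that $\|g_i\|=1$, and write $g_i=u_iv_i^t+E_i$ as in \eqref{svd}. Expanding $g_{i-1}g_i$ gives $|\langle v_{i-1},u_i\rangle|\geq\beta-3\beta^2/100\geq0.9\beta$. Let $z$ be a unit vector with $t=|\langle v_i,z\rangle|\geq\beta/2$. Then $\|E_iz\|\leq0.02\beta t$, so $t\leq\|g_iz\|\leq1.02t$. If $i\geq2$, we also have
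$$|\langle v_{i-1},g_iz\rangle|\geq0.88\beta t\geq\tfrac\beta2\|g_iz\| .$$
Starting with $z=v_m$ and applying $g_m,\dots,g_1$ in turn, we obtain $\|g_1\cdots g_m\|\geq(\beta/2)^m$. On the other hand, $\|\wedge^2(g_1\cdots g_m)\|\leq\prod_ir(g_i)$.
\end{proof}

\begin{corollary}\label{criterion}
Let $\rho:\Gamma\to\GL_d(\R)$ be $P_1$-divergent and let $0<\beta\leq1$. Suppose that $\|\rho(\gamma\eta)\|\geq\beta\|\rho(\gamma)\|\|\rho(\eta)\|$ whenever $\gamma$ and $\eta$ are represented by consecutive subwords of a bi-infinite geodesic word. Then $\Gamma$ is word hyperbolic and $\rho$ is $P_1$-Anosov.
\end{corollary}

\begin{proof}
Choose $n$ such that $r(\rho(\eta))\leq\beta^2/100$ when $|\eta|=n$. There are finitely many words with $2n$ letters. By a diagonal argument, there is $R$ with the following property: if such a word occurs in a geodesic word with at least $R$ letters on each side of it, then it occurs in a bi-infinite geodesic word.

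Given $\gamma$ with $|\gamma|\geq2R+n$, cut a geodesic word for it as $\gamma'\eta_1\cdots\eta_m\gamma''$, where $|\gamma'|=R$, $|\eta_i|=n$ and $R\leq|\gamma''|<R+n$. Lemma \ref{avalanche} gives $r(\rho(\eta_1\cdots\eta_m))\leq25^{-m}$. By Lemma \ref{linear}(ii), $r(\rho(\gamma))\leq C\,25^{-|\gamma|/n}$ with $C$ independent of $\gamma$. Now apply Theorem \ref{KLP}.
\end{proof}

\section{The fast Cartan property}\label{speed}

\begin{proof}[Proof of Theorem \ref{gap}]
Put $\kappa=\max_{s\in S}\kappa(\rho(s))$ and $r_n=\max_{|\gamma|=n}r(\rho(\gamma))$. Condition (iii) says that $r_n=o(n^{-2})$. It follows from (i) by Theorem \ref{KLP}.

(iii)$\Rightarrow$(ii). Clearly $\rho$ is divergent. Along any geodesic ray $(\gamma_n)$ from $e$, Lemma \ref{linear}(ii) gives $d_\PP(\Xi(\rho(\gamma_n)),\Xi(\rho(\gamma_{n+1})))\leq\kappa r_n$ as soon as $\kappa r_n<1$. So $\Xi(\rho(\gamma_n))$ converges, and its distance to the limit is at most $\varepsilon_n=\kappa\sum_{k\geq n}r_k=o(1/n)$.

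(ii)$\Rightarrow$(i). Let $\mathcal S$ consist of the sequences $(\rho(s_k))_{k\in\mathbb Z}$, where $(s_k)$ is a bi-infinite geodesic word. For each $i$, the elements $s_{i+1}\cdots s_{i+n}$, $n\geq0$, form a geodesic ray from $e$. Let $L_i$ be the line that Definition \ref{fast} provides for this ray. Proposition \ref{key} applies, and its first conclusion is the hypothesis of Corollary \ref{criterion}.
\end{proof}

\begin{remark}
The same argument sharpens the theorem of Bochi--Gourmelon \cite[Thm.~A]{BG}. Let $f$ be a homeomorphism of a compact metric space $Y$, and let $\Phi:Y\to\GL_d(\R)$ be continuous. Put $\Phi^{(n)}(y)=\Phi(f^{n-1}y)\cdots\Phi(y)$, and suppose that
$$\sup_{y\in Y}\frac{\sigma_{p+1}(\Phi^{(n)}(y))}{\sigma_p(\Phi^{(n)}(y))}=o(n^{-2}).$$
Summing as in (iii)$\Rightarrow$(ii) shows that Proposition \ref{key} applies to the sequences $g_k=\wedge^p\Phi(f^{-k}y)$. So the supremum decays exponentially, and by \cite{BG} the cocycle has a dominated splitting of index $p$. A constant unipotent $2\times2$ cocycle shows that $O(n^{-2})$ is not enough.
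\end{remark}

\begin{proof}[Proof of Corollary \ref{eigen}]
Let $\ell_1\geq\ell_2\geq\cdots$ denote the moduli of the eigenvalues. Applying Proposition \ref{tau}(i) to powers gives $\log(\ell_1/\ell_2)(\tau(g))=\min_{\alpha\in\theta}\alpha(\lambda(g))$, so we may again assume that $\rho$ takes values in $\GL_d(\R)$. If $\rho$ is $P_1$-Anosov, then Theorem \ref{KLP}, applied to powers, gives $\log(\ell_1/\ell_2)(\rho(\gamma))\geq c|\gamma|_\infty$.

For the converse, recall that the semisimplification of $\rho$ has reductive Zariski closure and the same eigenvalue moduli as $\rho$, and that it is $P_1$-Anosov if and only if $\rho$ is \cite[Prop.~1.8]{GGKW}. We may thus assume that $\rho(\Gamma)$ has reductive Zariski closure. By the simultaneous Abels--Margulis--Soifer lemma of Kassel--Potrie \cite[Cor.~1.8]{KP2}, there is $C>0$ such that for every $\gamma\in\Gamma$ some $\gamma'\in\Gamma$ satisfies
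$$\max_i\big|\log\ell_i(\rho(\gamma'))-\log\sigma_i(\rho(\gamma))\big|\leq C,\qquad\big||\gamma'|_\infty-|\gamma|\big|\leq C .$$
The hypothesis, applied to $\gamma'$, shows that $-\log r(\rho(\gamma))-2\log|\gamma|\to\infty$. Theorem \ref{gap} completes the proof.
\end{proof}

Theorem \ref{modulus} will follow from its version for spanning maps.

\begin{proposition}\label{spanning}
Let $\Gamma$ be a non-elementary word hyperbolic group and $\rho:\Gamma\to\GL_d(\R)$, $d\geq2$, a representation. Let $\xi:\bd\to\PP(\R^d)$ be a $\rho$-equivariant map whose image spans $\R^d$. If $\varpi_\xi(n)=o(1/n)$, then $\rho$ is $P_1$-Anosov with limit map $\xi$.
\end{proposition}

\begin{proof}
The map $\xi$ is continuous and $\bd$ is perfect. So there are disjoint finite sets $F_1,F_2\subset\bd$ such that each $\xi(F_i)$ spans $\R^d$. Let $R$ be $\delta$ plus the largest Gromov product of two distinct points of $F_1\cup F_2$.

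Fix $\gamma\in\Gamma$. By \eqref{gromov}, at most one $z\in F_1\cup F_2$ satisfies $(z\cdot\gamma^{-1})_e>R$. Choose $F\in\{F_1,F_2\}$ containing no such point. Then $(\gamma z\cdot\gamma)_e\geq|\gamma|-R-\delta$ for all $z\in F$. Let $x\in\bd$ be any point with
\begin{equation}\label{shadow}
(x\cdot\gamma)_e\geq|\gamma|-R-\delta .
\end{equation}
For $z\in F$ we have $(\gamma z\cdot x)_e\geq|\gamma|-R-2\delta$. By equivariance, a unit vector $v\in\xi(z)$ therefore satisfies
$$\|\pi_{\xi(x)}\rho(\gamma)v\|\leq\varpi_\xi(|\gamma|-R-2\delta)\,\|\rho(\gamma)\| .$$
These vectors $v$ form one of two fixed spanning sets of $\R^d$. Hence, with $C$ independent of $\gamma$ and $x$,
$$\frac{\|\pi_{\xi(x)}\rho(\gamma)\|}{\|\rho(\gamma)\|}\leq C\varpi_\xi(|\gamma|-R-2\delta)=o(1/|\gamma|).$$
For every $\gamma$ some $x$ satisfies \eqref{shadow}, namely any point of $\gamma F$. So $\rho$ is divergent, by Lemma \ref{linear}(i). Moreover, \eqref{shadow} holds whenever $\gamma$ lies on a geodesic ray from $e$ to $x$. By the same lemma, $\rho$ has the fast Cartan property, with limit $\xi(x)$ along such a ray. By Theorem \ref{gap}, $\rho$ is $P_1$-Anosov. Its limit map has the Cartan property, and so it equals $\xi$.
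\end{proof}

\begin{proof}[Proof of Theorem \ref{modulus}]
Let $\xi$ be equivariant with $\varpi_\xi(n)=o(1/n)$, and let $V\subset\R^d$ be the span of the image of $\iota^+\circ\xi$. If $\dim V=1$, then $\xi$ is constant. Otherwise, by Proposition \ref{spanning}, $\iota^+\circ\xi$ is the Anosov limit map of the restriction of $\tau\circ\rho$ to $V$, and so it is H\"older continuous. This proves (i).

If $\rho$ is Zariski dense, then $\tau\circ\rho$ is irreducible. So $V=\R^d$ and $\rho$ is $P_\theta$-Anosov. Conversely, the limit map of an Anosov representation is H\"older continuous, so its modulus $\varpi$ decays exponentially.
\end{proof}

\section{Characterizations using transversality}\label{transverse}

In this section $\Gamma$ is a non-elementary word hyperbolic group and $\rho:\Gamma\to\GL_d(\R)$ is $P_1$-divergent. Embed $\Gamma$ in $(\Gamma\cup\bd)^2\times\PP(\mathsf{Mat}_d(\R))$ by $\gamma\mapsto(\gamma,\gamma^{-1},[\rho(\gamma)])$. Its closure is $\Gamma\sqcup Z$, where $Z$ is a compact set of triples $(a,b,T)$ with $a,b\in\bd$. We use the same letter for a non-zero matrix and its projective class. The action $(g,h)\gamma=g\gamma h^{-1}$ of $\Gamma\times\Gamma$ extends continuously to $Z$ by
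$$(g,h)(a,b,T)=\big(ga,\,hb,\,\rho(g)T\rho(h)^{-1}\big).$$
If $\gamma_n\to(a,b,T)$, then \eqref{svd} and divergence show that $T$ has rank one and that $\Xi(\rho(\gamma_n))\to\im T$. In particular, the limit set of $\rho$ is the set of all these lines $\im T$. Every point of $\bd$ occurs both as a first and as a second coordinate of a point of $Z$.

\begin{lemma}\label{connected}
The only $\Gamma\times\Gamma$-invariant subsets of $Z$ that are both open and closed are $\emptyset$ and $Z$.
\end{lemma}

\begin{proof}
Let $Z=Z_1\sqcup Z_2$ with $Z_1,Z_2$ closed and invariant. Choose disjoint open neighborhoods $U_1,U_2$ of them in $\Gamma\sqcup Z$. Define $\phi:\Gamma\to\{1,2\}$ to be $1$ on $U_1\cap\Gamma$ and $2$ elsewhere. If $\gamma_n$ converges to a point of $Z_i$ and $g,h\in\Gamma$, then $\phi(g\gamma_nh)=i$ for large $n$. By compactness, for fixed $g,h$ we have $\phi(g\gamma h)=\phi(\gamma)$ for all but finitely many $\gamma$.

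Taking $g=e$ and $h\in S$, we find $R$ such that $\phi$ agrees on adjacent vertices outside the ball of radius $R$. A geodesic from $\gamma$ to $\eta$ stays at distance at least $(\gamma\cdot\eta)_e$ from $e$. So $\phi(\gamma)=\phi(\eta)$ whenever $(\gamma\cdot\eta)_e>R$, and $\phi$ extends continuously to $\Gamma\cup\bd$. Taking $h=e$, we see that the extension is $\Gamma$-invariant on $\bd$. It is thus constant there, since orbits are dense. But $\phi(a)=i$ whenever $(a,b,T)\in Z_i$. Hence one of the $Z_i$ is empty.
\end{proof}

\begin{lemma}\label{products}
Suppose that $TT'\neq0$ for all $(a,b,T),(a',b',T')\in Z$ with $a'\neq b$. Then $\rho$ is $P_1$-Anosov.
\end{lemma}

\begin{proof}
If not, Corollary \ref{criterion} gives $\gamma_n,\eta_n\in\Gamma$ with
$$|\gamma_n\eta_n|=|\gamma_n|+|\eta_n|,\qquad\frac{\|\rho(\gamma_n\eta_n)\|}{\|\rho(\gamma_n)\|\,\|\rho(\eta_n)\|}\longrightarrow0 .$$
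This ratio is at least the reciprocal of each of $\kappa(\rho(\gamma_n))$ and $\kappa(\rho(\eta_n))$, so $|\gamma_n|$ and $|\eta_n|$ tend to infinity. After passing to a subsequence, $\gamma_n\to(a,b,T)$ and $\eta_n\to(a',b',T')$, with $TT'=0$. Since $(\gamma_n^{-1}\cdot\eta_n)_e=0$, we have $a'\neq b$. This is a contradiction.
\end{proof}

\begin{proposition}\label{dichotomy}
Let $\xi^+:\bd\to\PP(\R^d)$ and $\xi^-:\bd\to\mathsf{Gr}_{d-1}(\R^d)$ be continuous, $\rho$-equivariant and transverse. Then either $\rho$ is $P_1$-Anosov with limit maps $\xi^\pm$, or the limit set of $\rho$ is contained in $\PP(\xi^-(y))$ for every $y\in\bd$.
\end{proposition}

\begin{proof}
For $(a,b,T)=\lim_n\gamma_n\in Z$, we claim that the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\xi^+(x)\not\subset\ker T$ for some $x\in\bd$;
\item $\im T=\xi^+(a)$;
\item $\im T\not\subset\xi^-(y)$ for some $y\in\bd$;
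\item $\ker T=\xi^-(b)$.
\end{enumerate}
Transversality gives (2)$\Rightarrow$(3) and (4)$\Rightarrow$(1). Assume (1). As $\xi^+$ is continuous and $\bd$ is perfect, we may take $x\neq b$. Then $\rho(\gamma_n)\xi^+(x)=\xi^+(\gamma_nx)$ converges both to $\im T$ and to $\xi^+(a)$, which proves (2). Assume (3). In the same way we may take $y\neq a$. Let $\ell$ be a linear form with kernel $\xi^-(y)$. The forms $\ell\circ\rho(\gamma_n)$ converge projectively to the non-zero form $\ell\circ T$, whose kernel is $\ker T$. Their kernels $\xi^-(\gamma_n^{-1}y)$ converge to $\xi^-(b)$. This proves (4), and the claim.

The subset of $Z$ on which these conditions hold is open by (1), and it is closed and invariant by (2). By Lemma \ref{connected}, it is empty or equal to $Z$. If it is empty, then (3) always fails, which is the second alternative.

If it is $Z$, then (2), (4) and transversality give the hypothesis of Lemma \ref{products}, so $\rho$ is $P_1$-Anosov. The Anosov limit maps satisfy (2) on all of $Z$, by the Cartan property. By the claim they also satisfy (4). Therefore they coincide with $\xi^\pm$.
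\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (i) holds, then the Anosov limit maps satisfy (ii). They also satisfy (iii), by Theorem \ref{gap} and the Cartan property.

Assume (ii). The point $\xi^+(x)$ of the limit set is transverse to $\xi^-(y)$ for $y\neq x$, which rules out the second alternative in Proposition \ref{dichotomy}. So $\rho$ is Anosov with limit maps $\xi^\pm$.

Assume (iii). Then $\rho$ has the fast Cartan property, so it is Anosov by Theorem \ref{gap}. Its limit map has the Cartan property, and hence equals $\xi^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{squares}]
The conditions are necessary by \cite[Cor.~1.2]{Ts1}. Suppose that they hold, and compose $\rho$ with $\tau$. By Proposition \ref{tau}(i), the ratio $\|\rho(\gamma)\|^2/\|\rho(\gamma^2)\|$ is bounded on every set on which $2|\gamma|-|\gamma^2|=2(\gamma\cdot\gamma^{-1})_e$ is bounded. Hence $T^2\neq0$ for all $(a,b,T)\in Z$ with $a\neq b$. Applying this to $(ha,b,\rho(h)T)$, we obtain
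\begin{equation}\label{star}
T\rho(h)T\neq0\qquad\text{if }(a,b,T)\in Z,\ h\in\Gamma\text{ and }ha\neq b .
\end{equation}

Let $z=(a,b,T)$ and $z'=(a',b',T')$ be points of $Z$. Write $z\rightsquigarrow z'$ if $T\rho(g)T'\neq0$ for some $g\in\Gamma$. Put $z*z'=(a,b',T'')$, where $T''$ is the class of the matrices with image $\im T$ and kernel $\ker T'$.

\smallskip
\noindent\emph{Claim 1. If $z\rightsquigarrow z'$, then $z*z'\in Z$.}

Let $W$ be the span of the lines $\rho(g)\im T'$, $g\in\Gamma$. It is invariant and not contained in $\ker T$. Choose $g_1,\dots,g_k$ such that the lines $\rho(g_i)\im T'$ span $W$. The orbit of $b$ is infinite, so there is $h$ with $hg_ia'\neq b$ for all $i$. The lines $\rho(hg_i)\im T'$ also span $W$. Hence some $g=hg_i$ satisfies both $T\rho(g)T'\neq0$ and $ga'\neq b$. If $\gamma_n\to z$ and $\eta_n\to z'$, then $\gamma_ng\eta_n\to a$, $(\gamma_ng\eta_n)^{-1}\to b'$ and $[\rho(\gamma_ng\eta_n)]\to[T\rho(g)T']=T''$. This proves the claim.

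\smallskip
\noindent\emph{Claim 2. If $z*z'\in Z$, then $T'\rho(h)T\neq0$ whenever $ha\neq b'$. In particular $z'\rightsquigarrow z$.}

Indeed, \eqref{star} applied to $z*z'$ says that $\rho(h)\im T\not\subset\ker T'$.

\smallskip
The two claims show that $\rightsquigarrow$ is symmetric, and that $z\rightsquigarrow z'$ if and only if $z*z'\in Z$. Fix $z'$. The set $\{z:z\rightsquigarrow z'\}$ is open and invariant by definition, and it is closed by this equivalence. It contains $z'$, because $z'*z'=z'$. By Lemma \ref{connected}, it is all of $Z$. So $z*z'\in Z$ for all $z,z'\in Z$. Claim 2 with $h=e$ now gives the hypothesis of Lemma \ref{products}.
\end{proof}

\section{Optimality of the rates}\label{examples}

\begin{example}\label{sharp}
Let $G$ be connected and without compact factors, and let $\theta\subset\Delta$ be non-empty. There is a Zariski dense representation $\rho:\Gamma\to G$ of a non-abelian free group with the following properties.
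\begin{enumerate}
\item $\alpha(\mu(\rho(\gamma)))\geq2\log|\gamma|$ for all $\alpha\in\theta$ and $\gamma\neq e$.
\item There is a $\rho$-equivariant map $\xi:\bd\to G/P_\theta^+$ with $\varpi_\xi(n)=O(1/n)$, such that $d(\Xi_\theta(\rho(\gamma_n)),\xi(x))=O(1/n)$ uniformly over the geodesic rays $(\gamma_n)$ from $e$ to $x\in\bd$.
\item $\rho$ is not $P_\theta$-Anosov, and $\xi$ is not H\"older continuous.
\end{enumerate}
\end{example}

\begin{proof}
We start with the classical principal $\mathfrak{sl}_2$-triple of the restricted root system. Let $\vartheta$ be the Cartan involution of $\mathfrak g$. For $\alpha\in\Delta$, choose $X_\alpha\in\mathfrak g_\alpha$ such that $[X_\alpha,-\vartheta X_\alpha]$ is the coroot $H_\alpha$. The element $H$ of the Cartan subspace with $\alpha(H)=2$ for all $\alpha\in\Delta$ has the form $\sum c_\alpha H_\alpha$ with $c_\alpha>0$. Put $X=\sum\sqrt{c_\alpha}X_\alpha$. A difference of distinct simple roots is not a root, so $(X,H,-\vartheta X)$ is an $\mathfrak{sl}_2$-triple. Since $G$ is linear, it integrates to a homomorphism $\psi:\mathsf{SL}_2(\R)\to G$. This homomorphism respects the Cartan decompositions, so $\alpha(\mu(\psi(g)))=2\log\|g\|$ for all $\alpha\in\Delta$.

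Let $u(t)=\exp(tX)$, and let $\tau$ be as in Proposition \ref{tau}. Then
$$r(\tau(u(t)))=\left\|\begin{pmatrix}1&t\\0&1\end{pmatrix}\right\|^{-2}\leq t^{-2}.$$
The matrix $\tau(u(t))$ is a polynomial in $t$. As $t\to\pm\infty$, it converges projectively to its leading coefficient $T$.

Put $k=\dim\mathfrak g$. We choose $h_1,\dots,h_k\in G$ such that $T\tau(h_i^{-1}h_j)T\neq0$ for $i\neq j$, and such that the vectors $\operatorname{Ad}(h_i)X$ form a basis of $\mathfrak g$. Each of these conditions can be satisfied separately: $\tau$ is irreducible, and the ideal generated by $X$ contains $H$, so it equals $\mathfrak g$. Each condition is the non-vanishing of an analytic map on the connected manifold $G^k$, so they can be satisfied together.

Set $u_i(t)=h_iu(t)h_i^{-1}$. There are $\beta\in(0,1]$ and $C,t_0>0$ such that, for $i\neq j$ and $|s|,|t|\geq t_0$,
$$r(\tau(u_i(t)))\leq Ct^{-2},\qquad\|\tau(u_i(s)u_j(t))\|\geq\beta\,\|\tau(u_i(s))\|\,\|\tau(u_j(t))\| .$$
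Choose $N\geq t_0$ with $CN^{-2}\leq\beta^2/100$. Let $\Gamma$ be free on $s_1,\dots,s_k$, and define $\rho(s_i)=u_i(N)$. The Zariski closure of $\rho(\Gamma)$ contains each unipotent group $u_i(\R)$, so $\rho$ is Zariski dense. Write $\gamma\neq e$ as $s_{i_1}^{n_1}\cdots s_{i_m}^{n_m}$, with $n_l\neq0$ and $i_l\neq i_{l+1}$. Lemma \ref{avalanche} gives
$$r(\tau(\rho(\gamma)))\leq\prod_{l=1}^m\frac1{25n_l^2}\leq\prod_{l=1}^m\frac1{(1+|n_l|)^2}\leq\frac1{|\gamma|^2},$$
which is (i).

By Lemma \ref{linear}(ii), along the ray $(\gamma_n)$ from $e$ to $x$ the points $\Xi_\theta(\rho(\gamma_n))$ converge to a point $\xi(x)$, with error $O(\sum_{l\geq n}l^{-2})=O(1/n)$. The same lemma shows that $\xi$ is equivariant. The rays to $x$ and $y$ share their first $(x\cdot y)_e$ edges, so $\varpi_\xi(n)=O(1/n)$. This proves (ii).

Finally, $\alpha(\mu(\rho(s_1^n)))=2\log n+O(1)$, so $\rho$ is not $P_\theta$-Anosov. By Theorem \ref{modulus}(ii), $\xi$ is not H\"older continuous.
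\end{proof}

\end{document}
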